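\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat{\alpha}}

\begin{document}

\title{Short proofs for the derivatives of self-intersection local time of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short, self-contained proofs of Yu's theorems on the derivatives of self-intersection local time of $d$-dimensional fractional Brownian motion: existence in $L^2$ and in $L^p$, H\"older continuity, and the limit theorem at $H=\frac23$. A single estimate for increments of comparable length gives both $L^2$ existence, in a larger range of $H$, and the limit theorem, with convergence in $L^2$. The other two results follow from one bound on an oscillatory integral.
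\end{abstract}

\section{Introduction}

Let $B=\{B_t,\ t\ge0\}$ be a fractional Brownian motion (fBm) in $\R^d$ with Hurst index $H\in(0,1)$. Its coordinates are independent copies of a continuous centered Gaussian process $b$ with $b_0=0$ and $\E(b_s-b_r)^2=|s-r|^{2H}$. With $D_t=\{(r,s):0<r<s<t\}$, the self-intersection local time of $B$ is the formal integral
$$\int_{D_t}\delta(B_s-B_r-y)\,dr\,ds.$$
Its study goes back to Rosen \cite{R87}, Hu \cite{Hu} and Hu and Nualart \cite{HN}. Its first derivative in $y$ was introduced for Brownian motion by Rosen \cite{R05}, and was studied for fBm by Yan, Yang and Lu \cite{YYL} and by Jung and Markowsky \cite{JM14,JM15}. Derivatives of arbitrary order were introduced by Yu \cite{Yu}.

To define them, fix a multi-index $k=(k_1,\dots,k_d)$ and write $|k|=k_1+\dots+k_d$ and $\xi^k=\xi_1^{k_1}\cdots\xi_d^{k_d}$. The heat kernel $f_\eps(x)=(2\pi\eps)^{-d/2}e^{-|x|^2/(2\eps)}$ has partial derivatives
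\begin{equation}\label{fourier}
(-1)^{|k|}f_\eps^{(k)}(x)=\frac1{(2\pi)^d}\int_{\R^d}(-i\xi)^k e^{-\eps|\xi|^2/2}e^{i\langle\xi,x\rangle}\,d\xi .
\end{equation}
Put
$$\ha^{(k)}_{t,\eps}(y)=(-1)^{|k|}\int_{D_t}f_\eps^{(k)}(B_s-B_r-y)\,dr\,ds .$$
We say that $\ha^{(k)}_t(y)$ exists in $L^p$ when these variables have a limit in $L^p$ as $\eps\to0$.

The four theorems below contain Theorems 1.1--1.4 of \cite{Yu}, in the same order. Our purpose is to simplify their proofs.

\begin{theorem}\label{thL2}
The centered variables $\ha^{(k)}_{t,\eps}(0)-\E\ha^{(k)}_{t,\eps}(0)$ converge in $L^2$ as $\eps\to0$ if
\begin{equation}\label{cond}
H<\min\Big\{\frac2{2|k|+d},\ \frac3{2(|k|+d)}\Big\}.
\end{equation}
Let $\#$ be the number of odd entries of $k$. The expectation is zero if $\#\ge1$, and it converges if $H(|k|+d)<1$. In particular, $\ha^{(k)}_t(0)$ exists in $L^2$ if
\begin{equation}\label{condYu}
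H<\min\Big\{\frac2{2|k|+d},\ \frac1{|k|+d-\#},\ \frac1d\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thLp}
If $H(|k|+d)<1$, then $\ha^{(k)}_t(y)$ exists in $L^p$ for every $y\in\R^d$ and every $p\in(0,\infty)$.
\end{theorem}

Condition \eqref{condYu} is the one in \cite{Yu}. The range \eqref{cond} was obtained for $k=0$ in \cite{HN}, for $d=1$ by Das and Markowsky \cite{DM}, and for $|k|=1$, $d\ge3$ by Gu, Jiang and Yu \cite{GJY}. (In this last case it contains $H=1/d$, which the earlier preprint \cite{YY} treats as a point of non-existence. Our result agrees with \cite{GJY}.) For $d\ge2|k|$, Theorem \ref{thL2} gives the sufficiency half of Conjecture (1) in \cite{GJY}. We do not discuss necessity.

\begin{theorem}\label{thH}
Suppose that $H(|k|+d)<1$, and let
$$0\le\theta<\min\Big\{1,\frac{1-H(|k|+d)}H\Big\},\qquad 0\le\beta<1-H(|k|+d).$$
For each $n\ge1$ and $T>0$ there is a constant $C$ such that, for all $t,\tilde t\in[0,T]$ and $y,\tilde y\in\R^d$,
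\begin{align}
\E\big|\ha^{(k)}_t(y)-\ha^{(k)}_t(\tilde y)\big|^n&\le C|y-\tilde y|^{n\theta},\label{space}\\
\E\big|\ha^{(k)}_t(y)-\ha^{(k)}_{\tilde t}(y)\big|^n&\le C|t-\tilde t|^{n\beta}.\label{time}
\end{align}
The field has a version on $[0,T]\times\R^d$ that is H\"older continuous of every such order $\theta$ in $y$ and $\beta$ in $t$.
\end{theorem}

For $d=k=1$ we write $\ha'$ for $\ha^{(1)}$. Jung and Markowsky \cite{JM14} conjectured that a suitable normalization of $\ha'_{t,\eps}(0)$ has a Gaussian limit when $H\ge\frac23$. Jaramillo and Nualart \cite{JN} proved this for $H>\frac23$, and Yu \cite{Yu} for $H=\frac23$. Our argument identifies the limit in the critical case as a multiple of $B_t$.

\begin{theorem}\label{thCLT}
Let $d=k=1$ and $H=\frac23$. For $0<\eps\le\frac12$,
\begin{equation}\label{rate}
\E\Big|\frac{\ha'_{t,\eps}(0)}{\log(1/\eps)}-\frac3{4\sqrt{2\pi}}B_t\Big|^2\le\frac C{\log(1/\eps)} .
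\end{equation}
Hence $\ha'_{t,\eps}(0)/\log(1/\eps)$ converges in law to $N(0,\sigma^2)$, where
$$\sigma^2=\frac{9\,t^{4/3}}{32\pi}=\frac{t^{4/3}}{8\pi}\,\mathrm{Beta}\Big(2,\frac13\Big).$$
\end{theorem}

The second moment arguments of \cite{Yu,DM,GJY} compare two increments of arbitrary lengths. They distinguish overlapping, nested and disjoint time intervals, apply a determinant bound from \cite{Hu} in each case, and estimate the resulting singular triple integrals one by one. We first apply the triangle inequality over dyadic ranges of the lag $s-r$. After that, only increments of comparable length have to be compared. Their correlation is controlled by one parameter, and only one-dimensional integrals remain. This handles everything except the part of $\ha^{(k)}_{t,\eps}(0)$ that is affine in $B$, which telescopes. Theorems \ref{thL2} and \ref{thCLT} follow together.

For higher moments, \cite{JM15,Yu} use sample configurations and changes of basis among $n$ frequency variables. The paper \cite{DMWY}, which also obtains exponential integrability, uses determinants and conditional variances. We apply Minkowski's inequality in the frequency, so that a single frequency is present and it suffices to count short gaps between time points.

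Several ingredients are borrowed. Cutting $D_t$ dyadically is the idea of Varadhan and Le Gall \cite{LG}. The dominance of the first Wiener chaos was found in \cite{JN} and used in \cite{Yu}, and \cite{GJY} also estimates the first chaos apart from the others. Differentiating a Gaussian integral with respect to the correlation is Price's device \cite{Pr}. Moment bounds for Fourier transforms of occupation measures go back to Berman \cite{Be} and Kahane \cite{Ka}.

Section 2 contains three elementary lemmas, and Section 3 proves the theorems in turn. We write
$$\nu=|k|+d,$$
$\|\cdot\|_n$ for the norm of $L^n(\Omega)$, and $|A|$ for the Lebesgue measure of a set $A$. Positive constants $c,C$ may depend on $H,d,k$, the time horizon and the exponents $n,\theta,\beta$, but on nothing else.

\section{Preliminaries}

We begin with a form of Pitt's local nondeterminism \cite[Lemma 7.1]{Pi}. Its Fourier proof is standard (see \cite{Xi}) and short enough to include.

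\begin{lemma}\label{lnd}
There is $\kappa=\kappa(H)>0$ with the following property. If $c_1,\dots,c_m$ are real numbers with sum zero, and $|t_j-t_1|\ge h>0$ for all $j\ge2$, then
$$\Var\Big(\sum_jc_jb_{t_j}\Big)\ge\kappa\,c_1^2h^{2H}.$$
\end{lemma}

\begin{proof}
Let $P(\xi)=\sum_jc_je^{i\xi(t_j-t_1)/h}$. Since $\sum_jc_j=0$ and $|x|^{2H}=2C_H\int_\R(1-\cos x\xi)|\xi|^{-1-2H}d\xi$ for a constant $C_H>0$, the variance equals
$$-\frac12\sum_{j,l}c_jc_l|t_j-t_l|^{2H}=C_Hh^{2H}\int_\R|P(\xi)|^2|\xi|^{-1-2H}d\xi .$$
Fix a Schwartz function $g$ such that $\int g(\xi)e^{ix\xi}d\xi$ is $1$ at $x=0$ and $0$ for $|x|\ge1$. Then $c_1=\int gP$, and so $c_1^2\le\int|g|^2|\xi|^{1+2H}d\xi\cdot\int|P|^2|\xi|^{-1-2H}d\xi$.
\end{proof}

For $z=(r,s)$ and $z'=(r',s')$ in $D_t$, set $X_z=B_s-B_r$ and
$$\lambda=(s-r)^{2H},\qquad\rho=(s'-r')^{2H},\qquad\mu=\E[(b_s-b_r)(b_{s'}-b_{r'})],\qquad\gamma=\frac\mu{\sqrt{\lambda\rho}} .$$

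\begin{lemma}\label{corr}
Suppose that $s-r$ and $s'-r'$ lie in $[\ell,2\ell]$, and that $x=\max\{|r-r'|,|s-s'|\}/\ell$ is positive. Then
$$1-\gamma^2\ge c\min\{x,1\}^{2H},\qquad|\gamma|\le Cx^{2H-2}.$$
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. Let $h=\min\{x,\frac12\}$. If both $r$ and $s$ were at distance less than $h$ from $\{r',s'\}$, then $s-r\ge2h$ and $r'<s'$ would force $|r-r'|<h$ and $|s-s'|<h$, contradicting $h\le x$. So one of $r,s$ is at distance at least $h$ from the other three times. Lemma \ref{lnd} gives
$$\lambda(1-\gamma^2)=\Var\Big(b_s-b_r-\frac\mu\rho(b_{s'}-b_{r'})\Big)\ge\kappa h^{2H},$$
and the first bound follows because $\lambda\le4$.

The second bound is trivial for $x\le8$. For $x>8$ the two intervals are at distance at least $x-4\ge x/2$, and it follows from $\mu=H(2H-1)\int_r^s\int_{r'}^{s'}|u-w|^{2H-2}dw\,du$.
\end{proof}

Next we remove from the integrand of $\ha^{(k)}_{t,\eps}(0)$ its projection on the affine functions of $B$. Put $a=(-1)^{|k|}f_1^{(k)}(0)$ and $v=(-1)^{|k|}\nabla f_1^{(k)}(0)$, and define $G_\eps(z)$ by
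\begin{equation}\label{defG}
(-1)^{|k|}f_\eps^{(k)}(X_z)=\frac a{(\lambda+\eps)^{\nu/2}}+\frac{\langle v,X_z\rangle}{(\lambda+\eps)^{(\nu+1)/2}}+G_\eps(z).
\end{equation}

\begin{lemma}\label{gauss}
For $\eps,\eta>0$ we have $\E G_\eps(z)=0$ and
$$\E[G_\eps(z)G_\eta(z')]=\frac{\Psi(\gamma_{\eps,\eta})}{[(\lambda+\eps)(\rho+\eta)]^{\nu/2}},\qquad\gamma_{\eps,\eta}=\frac\mu{\sqrt{(\lambda+\eps)(\rho+\eta)}},$$
where $\Psi$ is a continuous function on $(-1,1)$ with $|\Psi(w)|\le Cw^2(1-w^2)^{-|k|-d/2}$.
\end{lemma}

\begin{proof}
By scaling, the first two terms on the right of \eqref{defG} form the first order Taylor polynomial of $(-1)^{|k|}f^{(k)}_{\lambda+\eps}$ at $0$, evaluated at $X_z$. So \eqref{fourier} gives
$$G_\eps(z)=\frac1{(2\pi)^d}\int_{\R^d}(-i\xi)^ke^{-(\lambda+\eps)|\xi|^2/2}\,W_z(\xi)\,d\xi,\qquad W_z(\xi)=e^{i\langle\xi,X_z\rangle+\lambda|\xi|^2/2}-1-i\langle\xi,X_z\rangle .$$
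The Gaussian characteristic function yields $\E W_z(\xi)=0$ and
$$\E\big[W_z(\xi)\overline{W_{z'}(\zeta)}\big]=e^{\mu\langle\xi,\zeta\rangle}-1-\mu\langle\xi,\zeta\rangle .$$
After rescaling $\xi$ and $\zeta$ we obtain the covariance formula, with $\Psi(w)=\Phi(w)-\Phi(0)-w\Phi'(0)$ and
$$\Phi(w)=\frac1{(2\pi)^{2d}}\int_{\R^{2d}}\xi^k\zeta^ke^{-\frac12|\xi|^2-\frac12|\zeta|^2+w\langle\xi,\zeta\rangle}d\xi\,d\zeta=\frac1{(2\pi)^d}\prod_{j=1}^d\frac{d^{k_j}}{dw^{k_j}}(1-w^2)^{-1/2}.$$
The last equality comes from differentiating $\int_{\R^2}e^{-p^2/2-q^2/2+wpq}dp\,dq=2\pi(1-w^2)^{-1/2}$ in $w$. Thus $\Phi$ is a polynomial times $(1-w^2)^{-|k|-d/2}$. This bounds $\Psi$ for $|w|\ge\frac12$, and Taylor's formula bounds it for $|w|\le\frac12$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thL2}}

Integrating \eqref{defG} over $D_t$, with $u=s-r$, gives
\begin{equation}\label{decomp}
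\ha^{(k)}_{t,\eps}(0)=M_\eps+L_\eps+R_\eps,
\end{equation}
where
$$M_\eps=\int_0^t\frac{a\,(t-u)\,du}{(u^{2H}+\eps)^{\nu/2}},\qquad L_\eps=\int_0^t\frac{\langle v,Y_u\rangle\,du}{(u^{2H}+\eps)^{(\nu+1)/2}},\qquad R_\eps=\int_{D_t}G_\eps(z)\,dz,$$
and $Y_u=\int_0^{t-u}(B_{r+u}-B_r)\,dr$. The integral $Y_u$ telescopes to $\int_0^u(B_{t-w}-B_w)\,dw$, so that
\begin{equation}\label{tele}
\|Y_u-uB_t\|_2\le Cu^{1+H}.
\end{equation}
The remainder is controlled by the following lemma, in which
$$J(\eps)=\int_0^1\frac{x\,dx}{(x^{2H}+\eps)^{|k|+d/2}} .$$

\begin{lemma}\label{rem}
Suppose that $\nu\ge2$ and $H\nu<\frac32$. Then $\E R_\eps^2\le C(1+J(\eps))$ for $0<\eps\le1$. If also $H(2|k|+d)<2$, then $R_\eps$ converges in $L^2$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The hypotheses imply $H<\frac34$. Partition $D_t$ into the strips
$$S_j=\{(r,s)\in D_t:\ \ell\le s-r<2\ell\},\qquad\ell=2^{-j}t,\quad j\ge1,$$
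and put $R_{\eps,j}=\int_{S_j}G_\eps(z)\,dz$.

Let $z,z'\in S_j$ be distinct, let $x$ be as in Lemma \ref{corr}, and let $\eps,\eta\in(0,1]$. We have $|\gamma_{\eps,\eta}|\le|\gamma|$ and $1-\gamma_{\eps,\eta}^2\ge\eps/(\lambda+\eps)\ge c\eps$. Hence Lemmas \ref{corr} and \ref{gauss} give
\begin{equation}\label{kernel}
\big|\E[G_\eps(z)G_\eta(z')]\big|\le C\ell^{-2H\nu}\times
\begin{cases}(x^{2H}+\eps)^{-|k|-d/2},&x\le1,\\ x^{4H-4},&x>1.\end{cases}
\end{equation}
Fix $z$ and integrate the last factor over $z'\in S_j$. In the plane, $\{z':x\le w\}$ is a square of area $4\ell^2w^2$, so the region $x\le1$ contributes at most $8\ell^2J(\eps)$. In the region $x>1$ use the coordinates $(r',s'-r')$, the second of which ranges over an interval of length $\ell$. This region contributes at most
$$\ell\int_\R\max\{1,|r'-r|/\ell\}^{4H-4}dr'=C\ell^2,$$
because $4H-4<-1$. Since $|S_j|\le t\ell$, we conclude that
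\begin{equation}\label{strip}
\E R_{\eps,j}^2\le C\,2^{-j(3-2H\nu)}(1+J(\eps)).
\end{equation}
As $3-2H\nu>0$, the triangle inequality in $L^2$ proves the first assertion.

If $H(2|k|+d)<2$, then $J(0)<\infty$, and the right side of \eqref{kernel} with $\eps=0$ is integrable on $S_j^2$. By Lemma \ref{gauss} and dominated convergence, $\E[R_{\eps,j}R_{\eta,j}]$ has a finite limit as $(\eps,\eta)\to(0,0)$. Thus each $R_{\eps,j}$ is Cauchy in $L^2$. By \eqref{strip} the series $\sum_jR_{\eps,j}$ converges in $L^2$ uniformly in $\eps$, so its sum converges too.
\end{proof}

Now assume \eqref{cond}. The case $\nu=1$ is contained in Theorem \ref{thLp}, which is proved independently below, so let $\nu\ge2$. By Lemma \ref{rem}, $R_\eps$ converges in $L^2$. If $k=0$, then $v=0$ and $L_\eps=0$. Otherwise $H(\nu+1)\le H(2|k|+d)<2$, and \eqref{tele} gives
$$\int_0^tu^{-H(\nu+1)}\|Y_u\|_2\,du\le C\int_0^tu^{1-H(\nu+1)}du<\infty .$$
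So $L_\eps$ converges in $L^2$ by dominated convergence. Since $M_\eps=\E\ha^{(k)}_{t,\eps}(0)$, this proves the first assertion.

If $\#\ge1$, then $a=0$ and $M_\eps=0$. If $H\nu<1$, then $M_\eps$ converges. Finally, assume \eqref{condYu}. Adding $H(2|k|+d)<2$ and $Hd<1$ gives $2H\nu<3$, so \eqref{cond} holds. Moreover, either $\#\ge1$, or $\#=0$ and $H\nu<1$. In both cases the expectation converges. \qed

\subsection{Proof of Theorem \ref{thLp}}

For a Borel set $A\subset D_T$, let $Z_A(\xi)=\int_Ae^{i\langle\xi,B_s-B_r\rangle}dr\,ds$.

\begin{lemma}\label{osc}
For $n\ge1$ and $0\le\beta<1$,
$$\|Z_A(\xi)\|_n\le C|A|^\beta(1+|\xi|)^{-(1-\beta)/H}.$$
\end{lemma}

\begin{proof}
We may take $n$ to be an even integer. Since $|Z_A|\le|A|\le C|A|^\beta$, we may also take $|\xi|\ge1$. Given $2n$ times $r_1,s_1,\dots,r_n,s_n$, let $h$ be the largest distance from one of them to its nearest neighbor among the others. Expanding $Z_A^{n/2}\overline{Z_A}^{\,n/2}$ and applying Lemma \ref{lnd}, we get
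$$\E|Z_A(\xi)|^n=\int_{A^n}\exp\Big(-\frac{|\xi|^2}2\Var\sum_{j=1}^n\pm(b_{s_j}-b_{r_j})\Big)dr\,ds\le\int_{A^n}e^{-\kappa|\xi|^2h^{2H}/2}dr\,ds .$$

Arrange the times in increasing order. If $h\le x$, each of them is an endpoint of a gap of length at most $x$, so at least $n$ of the $2n-1$ gaps are that short. Using the first time and the gaps as coordinates, we see that $\{h\le x\}\subset[0,T]^{2n}$ has volume at most $(2n)!\binom{2n-1}nT^nx^n$. Therefore
$$|A^n\cap\{h\le x\}|\le\min\{|A|^n,Cx^n\}\le C|A|^{n\beta}x^{n(1-\beta)},$$
and
$$\E|Z_A(\xi)|^n\le\int_0^\infty e^{-w}\,\big|A^n\cap\{\kappa|\xi|^2h^{2H}\le2w\}\big|\,dw\le C|A|^{n\beta}|\xi|^{-n(1-\beta)/H}.\qedhere$$
\end{proof}

By \eqref{fourier},
\begin{equation}\label{rep}
\ha^{(k)}_{t,\eps}(y)=\frac1{(2\pi)^d}\int_{\R^d}(-i\xi)^ke^{-\eps|\xi|^2/2}e^{-i\langle\xi,y\rangle}Z_{D_t}(\xi)\,d\xi .
\end{equation}
If $H\nu<1$, Lemma \ref{osc} with $\beta=0$ gives $\int|\xi|^{|k|}\|Z_{D_t}(\xi)\|_n\,d\xi<\infty$ for every $n$. By Minkowski's inequality and dominated convergence, \eqref{rep} converges in every $L^n$ to the same integral with $\eps=0$. \qed

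\subsection{Proof of Theorem \ref{thH}}

Use \eqref{rep} with $\eps=0$, Minkowski's inequality and Lemma \ref{osc}. From $|e^{-i\langle\xi,y\rangle}-e^{-i\langle\xi,\tilde y\rangle}|\le2|\xi|^\theta|y-\tilde y|^\theta$ we obtain
$$\big\|\ha^{(k)}_t(y)-\ha^{(k)}_t(\tilde y)\big\|_n\le C|y-\tilde y|^\theta\int_{\R^d}(1+|\xi|)^{|k|+\theta-1/H}d\xi .$$
For $t<\tilde t$, take $A=D_{\tilde t}\setminus D_t$. Its area is at most $T|t-\tilde t|$, so
$$\big\|\ha^{(k)}_t(y)-\ha^{(k)}_{\tilde t}(y)\big\|_n\le C|t-\tilde t|^\beta\int_{\R^d}(1+|\xi|)^{|k|-(1-\beta)/H}d\xi .$$
The two integrals are finite because $H(\nu+\theta)<1$ and $H\nu<1-\beta$. This proves \eqref{space} and \eqref{time}.

By Kolmogorov's criterion \cite[Theorem 1.4.1]{Ku}, a field satisfying these two bounds for all $n$ has a version that is locally H\"older continuous of every order below $\theta$ in $y$ and below $\beta$ in $t$. This version vanishes for $|y|>2\max_{[0,T]}|B|$, where the approximations tend to zero, so the regularity is global in $y$. \qed

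\subsection{Proof of Theorem \ref{thCLT}}

Here $\nu=2$, $H\nu=\frac43<\frac32$, $a=0$ and $v=(2\pi)^{-1/2}$. The substitution $u=\eps^{3/4}w$ gives
\begin{equation}\label{log}
\int_0^t\frac{u\,du}{(u^{4/3}+\eps)^{3/2}}=\int_0^{t\eps^{-3/4}}\frac{w\,dw}{(w^{4/3}+1)^{3/2}}=\frac34\log\frac1\eps+O(1),
\end{equation}
since the second integrand is $w^{-1}+O(w^{-7/3})$ at infinity. For $t=1$ this integral is $J(\eps)$, so Lemma \ref{rem} yields $\E R_\eps^2\le C\log(1/\eps)$.

By \eqref{tele}, replacing $Y_u$ with $uB_t$ changes $L_\eps$ by at most $C\int_0^tu^{5/3}u^{-2}du<\infty$ in $L^2$. Hence \eqref{log} gives
$$\Big\|L_\eps-\frac3{4\sqrt{2\pi}}\log\Big(\frac1\eps\Big)B_t\Big\|_2\le C .$$
Since $M_\eps=0$, inserting these two bounds in \eqref{decomp} proves \eqref{rate}. The value of $\sigma^2$ follows from $\E B_t^2=t^{4/3}$ and $\mathrm{Beta}(2,\frac13)=\frac94$. \qed

\end{document}
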